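\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\begin{document}

\title{Multi-Version Coding: Exact Storage Costs Beyond the Divisible Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multi-version code, each of $n$ servers encodes whichever of $\nu$ ordered versions of a message it has received, and any $c$ servers must yield their latest common version or a later one. Wang and Cadambe found the optimal storage cost when $\nu$ divides $c-1$ and left the general case open. We prove that their construction is optimal whenever $c\ge 3\nu(\nu-1)$ and $n\ge c+\nu+\lceil (c-1)/\nu\rceil+1$. A threshold quadratic in $\nu$ is necessary, since we give a cheaper code for $c=(\nu-1)(\nu-4)$. For all $n\ge c$, we strictly improve their converse whenever $\nu$ does not divide $c-1$, and the new bound is tight when $\nu$ divides $c$. Finally, replication is optimal as soon as $\nu\ge 2c^{3/2}$ and $n\ge 2c-1$. The converses allow nonlinear codes, coding across versions, and different encoders at different servers.
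\end{abstract}

\section{Introduction}

A system that stores changing data must return a recent version even though updates reach its servers at different times. Wang and Cadambe \cite{WC} isolated the coding question behind this requirement, called it \emph{multi-version coding}, and gave a construction and a converse for its storage cost. The two agree when the number of versions $\nu$ divides $c-1$, where $c$ is the number of servers that a reader contacts. This paper determines the cost in three further ranges of parameters. In particular, for each $\nu$ and given enough servers, only finitely many values of $c$ remain open.

\subsection{Informal Problem Description}

Each server receives some subset of $\nu$ versions, each of size one unit, and stores one symbol of size $\alpha$. It does not know what the others have received. Whenever $c$ servers have a version in common, their symbols must reveal that version or a later one. The aim is to minimize $\alpha$.

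The converse of \cite{WC} collects symbols from at most $c-1$ servers until each version is one symbol short of being decodable. At most $\alpha$ of each version is then missing, so $(c-1)\alpha+\nu\alpha\ge\nu$.

Now suppose that $1/t\le\alpha<1/(t-1)$ for an integer $t$. A version then needs at least $t$ symbols. By withholding the least useful one, we may hope to leave only $1/t$ missing. Doing so for all versions but one would give
\[
c\alpha+(\nu-1)/t\ge\nu,
\]
which matches the construction of \cite{WC}. The obstacle is that symbols collected for other versions may carry small pieces of the version at hand, so that $t-1$ further symbols complete it. Our main proof removes these pieces by exchanging symbols one at a time.

\subsection{Background and Motivation}

The problem models consistent shared memory over an asynchronous network \cite{ABD}. Its first formulation \cite{WCisit} required exactly the latest common version. For that formulation, Khabbazian \cite{Kh} gave nearly matching bounds and showed that replication is optimal when $\nu>c$.

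The formulation studied here, which also accepts later versions, was introduced in \cite{WCall}. That paper gives a tight bound for two versions, including even $c$, for decoders that return a version index independent of the message values (see also the accounts in \cite{WC,Kh}). The bound $\nu/(c+\nu-1)$ appears in \cite{Kh} and is proved for arbitrary codes in \cite{WC}.

Later work treats shared memory protocols \cite{CWL,SCCK,Zorgui}, correlated versions \cite{AC}, and side information \cite{ACLT}. To our knowledge, the bounds of \cite{WC} have remained the best available for $\nu\ge3$ in the basic model.

\subsection{Contributions and Organization}

Section \ref{sec:model} gives the model and Section \ref{sec:main} states the results, which Table \ref{tab} illustrates. Section \ref{sec:construction} describes the codes. Section \ref{sec:any} proves a converse for any number of servers. It combines the nested states of \cite{WC,Kh} with Han's averaging argument \cite{Han}. Section \ref{sec:tight} proves the main converse. Its exchange step is in the spirit of basis exchange in matroids and of Scarf's pivoting \cite{Scarf}. Section \ref{sec:many} treats replication, and Section \ref{sec:end} lists the cases that remain open.

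\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
$(c,\nu)$ & Converse of \cite{WC} & Construction of \cite{WC} & This paper & Servers\\\hline
$(17,3)$ & $3/19$ & $19/119$ & exactly $19/119$ & $n\ge27$\\\hline
$(4,4)$ & $4/7$ & $5/8$ & exactly $5/8$ & $n\ge4$\\\hline
$(7,8)$ & $4/7$ & $1$ & between $55/91$ and $5/7$ & $n\ge7$\\\hline
$(4,13)$ & $13/16$ & $1$ & exactly $1$ & $n\ge7$\\\hline
\end{tabular}
\caption{Examples of the optimal storage cost.}\label{tab}
\end{table}

\section{System Model: Multi-Version Codes}\label{sec:model}

We write $[j]=\{1,\dots,j\}$, and we write $E+x$ and $E-x$ for adding and deleting one element. The versions are $W_1,\dots,W_\nu\in[M]$, with larger indices being later. For $V\subseteq[\nu]$, let $W_V=\{W_v:v\in V\}$. We abbreviate $W_{[\nu]}$ to $W$ and $W_{[\nu]-v}$ to $W_{-v}$.

\begin{definition}[Multi-version code \cite{WC}]
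An $(n,c,\nu,M,q)$ code has an encoder $\varphi_S^{(i)}:[M]^{|S|}\to[q]$ for each server $i\in[n]$ and each \emph{state} $S\subseteq[\nu]$. Server $i$ in state $S$ stores $X_{i,S}=\varphi_S^{(i)}(W_S)$. A decoder is given the states of the servers and the symbols of any $c$ of them. If these $c$ states intersect, it must output the value of a version at least as late as the latest version in the intersection. The \emph{storage cost} is $\log q/\log M$.
\end{definition}

The index of the returned version may depend on the message values. Let $\alpha^*=\alpha^*(n,c,\nu)$ be the lower limit, as $M\to\infty$, of the least storage cost. We assume $n\ge c\ge2$ and $\nu\ge2$, and we put
\begin{equation}\label{eq:par}
t=\Big\lceil\frac{c-1}{\nu}\Big\rceil+1,\qquad r=\nu(t-1)+1-c,\qquad N=c+\nu-1=\nu t-r .
\end{equation}
Thus $0\le r\le\nu-1$. We have $r=0$ exactly when $\nu\mid c-1$, and $r=1$ exactly when $\nu\mid c$.

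The results of \cite{WC} are
\begin{equation}\label{eq:old}
\frac{\nu}{N}\le\alpha^*\le\max\Big\{\frac\nu c-\frac{\nu-1}{\tau c},\frac1\tau\Big\},
\end{equation}
where $\tau=t$ if $c\ge(\nu-1)^2$ and $\tau=\lceil c/(\nu-1)\rceil$ otherwise. The converse is stated there for $n\ge N$. When $r<t$, the upper bound equals $(c+r)/(tc)$.

\section{Main Results}\label{sec:main}

\subsection{Achievability}

\begin{theorem}\label{thm:ach}
(i) If $s_1,\dots,s_\ell\in\{2,\dots,c\}$ and $\nu\le\sum_j\lfloor (c-1)/(s_j-1)\rfloor$, then $\alpha^*\le\sum_j1/s_j$.

(ii) If $r=t\le\nu-3$, then
\[
\alpha^*\le\frac{c+t+1}{tc}<\frac1{t-1}.
\]
\end{theorem}

In case (ii) we have $c=(\nu-1)(t-1)$ and $\tau=t-1$, so the construction of \cite{WC} is not optimal. For $\nu\ge5$ this includes $c=(\nu-1)(\nu-4)$. That construction also costs as much as replication whenever $\nu>c$. In contrast, part (i) with $(s_j)=(2,3,7)$ gives cost $41/42$ for $\nu=5(c-1)/3$ when $6\mid c-1$.

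\subsection{Converse}

Each bound $\alpha^*\ge\beta$ below is proved in the form $\log q\ge\beta\log M-O(1)$, where the constant depends only on $n,c,\nu$. The first is our main result.

\begin{theorem}\label{thm:tight}
If $t>3r$ and $n\ge c+\nu+t$, then
\[
\alpha^*=\frac{c+r}{tc}=\frac\nu c-\frac{\nu-1}{tc}.
\]
The condition $t>3r$ holds whenever $c\ge3\nu(\nu-1)$.
\end{theorem}

By Theorem \ref{thm:ach}(ii), the construction of \cite{WC} can fail to be optimal at $t=r$. So the threshold on $c$ is within a factor $3+o(1)$ of the best possible. Theorem \ref{thm:tight} asks for $t+1$ more servers than the converse stated in \cite{WC}. The next result needs only $n\ge c$.

\begin{theorem}\label{thm:any}
If $r\ge1$, then
\[
\alpha^*\ge\min\left\{\frac1t+\frac{r}{\nu t(t-1)},\ \frac{\nu-1/(t+\nu-r-1)}{c+\nu-2}\right\}>\frac{\nu}{c+\nu-1}.
\]
The first term is the minimum when $r<t$. In particular, if $\nu\mid c$, then
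\[
\alpha^*=\frac{\nu(c+1)}{c(c+\nu)}.
\]
\end{theorem}

For $\nu=2$ the last formula is the value found in \cite{WCall}. Finally, \eqref{eq:old} shows that $\alpha^*\to1$ as $\nu\to\infty$. In fact the limit is reached.

\begin{theorem}\label{thm:many}
If $n\ge2c-1$ and $\nu\ge cK+(c-1)^2/K$ for some integer $K\ge1$, then $\alpha^*=1$. The condition on $\nu$ holds whenever $\nu\ge2c^{3/2}$.
\end{theorem}

\section{Code Construction}\label{sec:construction}

View each version as a vector over a large finite field, with length divisible by all denominators that occur. Encode it with a long Reed--Solomon code, and give different servers disjoint sets of coordinates. A version is then decodable as soon as the fractions of it that are read add up to $1$. We use two known building blocks.

\begin{construction}[\cite{WC,Kh}]\label{c1}
Suppose that $\nu(s-1)<c$. Each server stores a fraction $1/s$ of its latest version.
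\end{construction}

Among $c$ servers with a common version, some $s$ have the same latest version, and it is no earlier than the common one. So this is a code of cost $1/s$.

\begin{construction}[\cite{WC}]\label{c2}
Suppose that $r<t$. Each server stores a fraction $1/t$ of its latest version. If it has received version $1$, it also stores a further fraction $r/(tc)$ of version $1$.
\end{construction}

Consider $c$ servers with a common version. If $t$ of them have the same latest version, that version is decodable and is late enough. Otherwise at least $c-(\nu-1)(t-1)=t-r\ge1$ of them are in state $\{1\}$. Then version $1$ is the latest common version, and at least $(t-r)/t+r/t=1$ of it is read. So this is a code of cost $(c+r)/(tc)$.

\begin{construction}\label{c3}
Partition the versions into classes and choose a multi-version code for each class. Each server stores one symbol of each code, computed from the versions it has in that class.
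\end{construction}

The latest common version of $c$ servers is also the latest common version within its own class, so the decoder of that class succeeds. The costs add.

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
For (i), use classes of size at most $\lfloor(c-1)/(s_j-1)\rfloor$, with Construction \ref{c1} in each.

For (ii), use classes of sizes $\nu-1$ and $1$. Since $c=(\nu-1)(t-1)$, the first class has parameters $t$ and $1$ in \eqref{eq:par}. Construction \ref{c2} stores it at cost $(c+1)/(tc)$, and the second class costs $1/c$. The sum is below $1/(t-1)$ exactly when $t^2-1<c$, that is, when $t<\nu-2$.
\end{IEEEproof}

\section{Proof of Converse for Any Number of Servers}\label{sec:any}

\subsection{Entropy Profiles}

We first remove the dependence of the decoded index on the message values. Treat the $W_v$ and the \emph{symbols} $X_{i,S}$ as elements of a finite ground set. We say that $X_{i,S}$ \emph{holds} the versions in $S$.

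Let $h$ be a monotone submodular function on subsets of the ground set, with $h(\emptyset)=0$, and put $h(E\mid G)=h(E\cup G)-h(G)$. Such a function obeys the chain rule, and conditioning cannot increase it. We say that $G$ \emph{determines} $E$ if $h(E\mid G)=0$, and that $G$ \emph{decodes} $v$ if it determines $W_v$.

\begin{definition}
The function $h$ is an $(n,c,\nu)$ \emph{profile of cost $\alpha$} if:
\begin{itemize}
\item[(P1)] $h(W_V)=|V|$ for all $V\subseteq[\nu]$;
\item[(P2)] $h(X_{i,S})\le\alpha$ and $h(X_{i,S}\mid W_S)=0$ for all $i$ and $S$;
\item[(P3)] any $c$ symbols from distinct servers that all hold a version $m$ decode some version $w\ge m$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:profile}
If every $(n,c,\nu)$ profile has cost at least $\beta$, then every $(n,c,\nu,M,q)$ code satisfies $\log q\ge\beta\log M-O(1)$.
\end{lemma}

\begin{IEEEproof}
Fix a message tuple. For each instance of (P3), give the other servers the empty state, and record the least $w\ge m$ for which the decoder outputs the value of $W_w$. The number $\Gamma$ of possible records depends only on $n,c,\nu$.

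Let $W$ be uniform on the tuples with the most frequent record, and let $h$ be Shannon entropy divided by $\log M$. Then (P2) holds with $\alpha=\log q/\log M$, and (P3) holds with the recorded versions. In place of (P1) we have
\[
h(W_v)\le1\quad(v\in[\nu]),\qquad h(W)\ge\nu-\epsilon,
\]
with $\epsilon=\log\Gamma/\log M$.

For a fixed record, these conditions, together with monotonicity and submodularity, are finitely many linear inequalities in $(h,\alpha,\epsilon)$. Their solution set projects onto a polyhedron in the quadrant $\epsilon,\alpha\ge0$. At $\epsilon=0$ they imply (P1), and hence $\alpha\ge\beta$. The lower boundary of the polyhedron has finitely many linear pieces. If the polyhedron misses the line $\epsilon=0$, it lies at positive distance from it. In either case $\alpha\ge\beta-\kappa\epsilon$ on the polyhedron for some constant $\kappa$. Take the largest $\kappa$ over all records.
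\end{IEEEproof}

From now on we work with profiles. We need the following form of Han's argument \cite{Han}.

\begin{lemma}\label{lem:han}
For any sets $E\ne\emptyset$ and $G$, we have $\sum_{x\in E}h(x\mid G,E-x)\le h(E\mid G)$. For each $b\le|E|$, some $J\subseteq E$ of size $b$ satisfies $h(J\mid G)\ge\frac{b}{|E|}h(E\mid G)$.
\end{lemma}

\begin{IEEEproof}
The first claim follows from the chain rule. It shows that deleting a suitable element loses at most a fraction $1/|E|$ of $h(E\mid G)$. Repeating this proves the second claim.
\end{IEEEproof}

\subsection{Collecting Symbols in Stages}

The next lemma refines the procedure of \cite{WC,Kh}. Each stage takes a minimal set of symbols and withholds its least useful member. The lemma also holds for $\nu=1$.

\begin{lemma}\label{lem:stages}
In a profile of cost $\alpha$ there are an ordering $v_1,\dots,v_\nu$ of the versions, sets $A_j$ of symbols in state $T_j=\{v_j,\dots,v_\nu\}$, and elements $y_j\in A_j$ with the properties below. Here $T_{\nu+1}=C_0=\emptyset$ and
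\[
m_j=|A_j|,\qquad C_j=C_{j-1}\cup(A_j-y_j),\qquad \delta_j=h(W_{v_j}\mid C_j,W_{T_{j+1}}).
\]
\begin{itemize}
\item[(a)] The set $C_{j-1}\cup A_j\cup W_{T_{j+1}}$ decodes $v_j$.
\item[(b)] We have $0<\delta_j\le\min\{\alpha,1/m_j\}$, and $h(W_{v_j}\mid C_{j-1},A_j-x,W_{T_{j+1}})\ge\delta_j$ for all $x\in A_j$.
\item[(c)] We have $\sum_jm_j\le N$ and $\nu\le\sum_j\big((m_j-1)\alpha+\delta_j\big)$. In particular, $\alpha\ge\nu/N$.
\item[(d)] If $n\ge N$, all symbols of $\bigcup_jA_j$ can be taken from distinct servers.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Before stage $j$, let $T=T_j$ be the set of versions not yet chosen, and let $C=C_{j-1}$. The set $C$ consists of at most $c-1$ symbols from distinct servers, each holding all of $T$. We maintain two conditions, which hold initially by (P1):
\begin{itemize}
\item[(I)] $C\cup W_T$ decodes no version outside $T$;
\item[(II)] for no $v\in T$ does $C\cup W_{T-v}$ decode $v$.
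\end{itemize}

Take $c-|C|$ servers not used by $C$, and give them state $T$. If $n\ge N$, we can also avoid the servers of $y_1,\dots,y_{j-1}$, which gives (d). By (P3) and (I), the new symbols and $C$ together decode a version in $T$.

Let $A_j$ be a minimal subset of the new symbols such that $C\cup A_j\cup W_{T-v}$ decodes $v$ for some $v\in T$, and let $v_j$ be such a $v$. By (II), $A_j$ is nonempty. For $x\in A_j$ put
\[
d(x)=h(W_{v_j}\mid C,A_j-x,W_{T-v_j})=h(x\mid C,A_j-x,W_{T-v_j}).
\]
The two expressions agree because, under this conditioning, $x$ and $W_{v_j}$ determine each other. We have $d(x)>0$ by minimality, $d(x)\le\alpha$ by (P2), and $\sum_xd(x)\le1$ by Lemma \ref{lem:han}. Choose $y_j$ to minimize $d$. This gives (a) and (b), and $|C_j|\le c-1$.

Condition (II) persists by the minimality of $A_j$. Condition (I) holds for $v_j$ because $\delta_j>0$. It persists for the versions chosen earlier because $W_T$ determines $A_j$.

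Finally, $\sum_jm_j=|C_\nu|+\nu\le N$. The chain rule in the order $v_\nu,\dots,v_1$ gives $h(W\mid C_\nu)\le\sum_j\delta_j$. Since $\nu\le h(C_\nu)+h(W\mid C_\nu)$, part (c) follows.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:any}}

Consider a profile of cost $\alpha$. Lemma \ref{lem:stages} gives $\alpha\ge\nu/N>1/t$ and
\[
\nu\le\sum_j\phi(m_j),\qquad \phi(m)=m\alpha-\max\{0,\alpha-1/m\}.
\]
Since $\phi$ is nondecreasing, we may enlarge $m_1$ so that $\sum_jm_j=N$. The integers $k_j=m_j-t+1$ then sum to $d:=\nu-r\ge1$.

The function $g(k)=\alpha-1/(t-1+k)$ is positive, increasing and concave for $k\ge1$. Hence $g(k)\ge\min\{k,d\}\cdot\min\{g(1),g(d)/d\}$ for $k\ge1$. Summing over the $j$ with $k_j\ge1$ gives
\begin{equation}\label{eq:any}
N\alpha-\nu\ge\min\{d\,g(1),\,g(d)\}.
\end{equation}
As $N-d=\nu(t-1)$, solving for $\alpha$ shows that \eqref{eq:any} is equivalent to the bound in the theorem. The first term of the theorem corresponds to $d\,g(1)$ and the second to $g(d)$. Inequality \eqref{eq:any} fails at $\alpha=\nu/N$, so the bound is strictly larger than $\nu/N$.

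Now let $r<t$, and evaluate $g$ with $\alpha$ equal to the first term. Then
\[
g(d)-d\,g(1)=\frac{d-1}{t}\Big(\frac1{t-1+d}-\frac r{\nu(t-1)}\Big)\ge0,
\]
because $\nu(t-1)-r(t-1+d)=d(t-1-r)$. So the first term is the minimum.

If $r=1$, then $c=\nu(t-1)$, and the first term is $(c+1)/(tc)$. Construction \ref{c2} attains it. Lemma \ref{lem:profile} completes the proof. \hfill$\blacksquare$

\section{Proof of the Tight Converse}\label{sec:tight}

We now prove Theorem \ref{thm:tight}. Construction \ref{c2} gives the upper bound, and Lemma \ref{lem:stages}(c) covers $r=0$. So let $r\ge1$, $t\ge3r+1$ and $n\ge c+\nu+t$. Put
\[
a=\frac{c+r}{tc},\qquad \sigma=a-\frac1t=\frac r{tc},\qquad \Delta=Na-\nu=(\nu-1)\sigma,\qquad\lambda=a-\Delta .
\]
We have $ca=\nu-(\nu-1)/t$. Since $c>(\nu-1)(t-1)\ge r(t-1)$, we also have
\begin{equation}\label{eq:num}
(t-1)a<1,\qquad t\Delta<\frac r{t-1}\le\frac13,\qquad \lambda>\frac{2a}3>\frac2{3t}.
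\end{equation}
Throughout this section we assume, for a contradiction, that there is a profile of cost $\alpha<a$.

The plan is to show that $m_j\ge t$ for all $j<\nu$ in Lemma \ref{lem:stages}. The symbols of the $\nu$ stages form a set that we call a frame, with one group of symbols per version. We will exchange symbols without changing the group sizes, until only the symbols in one prescribed group hold that group's version. That group must then have at least $t$ members.

\subsection{Frames}

Any $N-1$ symbols have $h$-value at most $(N-1)a=\nu-\lambda$. So if a set $F$ of at most $N$ symbols decodes every version, then
\begin{equation}\label{eq:unique}
|F|=N\qquad\text{and}\qquad \lambda\le h(W\mid F-x)=h(x\mid F-x)\le a\quad\text{for all }x\in F.
\end{equation}
For such a set, let $F_v$ be the set of $x\in F$ for which $F-x$ does not decode $v$. We call $F_v$ the \emph{group} of $v$.

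\begin{definition}
A \emph{frame} is a set $F$ of $N$ symbols from distinct servers such that $F$ decodes every version, some version is held by all symbols of $F$, and every group $F_v$ is nonempty.
\end{definition}

\begin{lemma}\label{lem:frame}
In a frame $F$, the only version held by all symbols is version $1$. The groups partition $F$. For $x\in F_v$, the set $F-x$ determines $W_{-v}$, and
\begin{equation}\label{eq:gap}
\lambda\le h(W_v\mid F-x,W_{-v})\le a.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Delete one symbol of each of $F_2,\dots,F_\nu$. At least $c$ symbols remain, and they decode none of the versions $2,\dots,\nu$. By (P3), their common version can only be $1$.

By \eqref{eq:unique}, every symbol lies in some group. Suppose that $x$ lies in two. Delete $x$ and one symbol of each of the other $\nu-2$ groups. At least $c$ symbols remain and they decode nothing, contrary to (P3). So $x$ lies in exactly one group $F_v$, and $F-x$ determines $W_{-v}$. Now \eqref{eq:gap} follows from \eqref{eq:unique}.
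\end{IEEEproof}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $F$ be a frame, and choose $x_v\in F_v$ for every $v$. Let $z$ be a symbol that holds version $1$ and comes from a server not used by $F$. Then for some version $w$ held by $z$, the set $F'=F-x_w+z$ is a frame with
\[
F'_w=F_w-x_w+z,\qquad F'_v=F_v\quad(v\ne w).
\]
\end{lemma}

\begin{IEEEproof}
The $c$ symbols of $(F\setminus\{x_1,\dots,x_\nu\})+z$ all hold version $1$, so they decode some version $w$. By \eqref{eq:gap}, $z$ is not determined by $W_{-w}$, so it holds $w$. The set $F-x_w$ decodes all other versions, so $F'$ decodes every version. Clearly $z\in F'_w$.

Take $y\in F-x_w$ and put $G=F-x_w-y$, so that $F'-y=G+z$. We show that $y$ stays in the group of the same version.

\textbf{Case I: $y\in F_w$.} The chain rule, \eqref{eq:unique} and Lemma \ref{lem:frame} give
\[
h(W_w\mid G,W_{-w})\ge h(y\mid F-y,W_{-w})+h(x_w\mid F-x_w,W_{-w})\ge2\lambda>a.
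\]
Since $h(z)\le a$, the set $G+z$ does not decode $w$.

\textbf{Case II: $y\in F_v$ with $v\ne w$.} The set $G+y=F-x_w$ decodes $v$, and $h(W_v\mid G)\ge\lambda$ by \eqref{eq:gap}. Therefore
\[
h(y\mid G,W_v)=h(y\mid G)-h(W_v\mid G)\le a-\lambda<\lambda.
\]
If $G+z$ decoded $v$, we would have $h(y\mid F'-y)<\lambda$, contrary to \eqref{eq:unique} for $F'$.

Thus all groups of $F'$ are nonempty, and $F'$ is a frame. Its groups are disjoint by Lemma \ref{lem:frame}, so they are as stated.
\end{IEEEproof}

\subsection{The Initial Frame}

Fix stages as in Lemma \ref{lem:stages}, with all symbols from distinct servers.

\begin{lemma}\label{lem:initial}
The set $F=\bigcup_jA_j$ is a frame with $F_{v_j}=A_j$ and $v_\nu=1$. Moreover, $|F_1|\ge t/2$.
\end{lemma}

\begin{IEEEproof}
By Lemma \ref{lem:stages}(a), $F$ decodes $v_\nu,\dots,v_1$ in turn. Hence $\sum_jm_j=N$ by \eqref{eq:unique}. Put $e_j=a-\delta_j\ge0$. Lemma \ref{lem:stages}(c) gives
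\begin{equation}\label{eq:e}
\sum_je_j\le\Delta .
\end{equation}

Let $x\in A_j$ and $G=C_{j-1}\cup(A_j-x)\cup W_{T_{j+1}}$. The set $W_{T_{i+1}}$ determines the symbols of all stages after $i$. So the chain rule in the order $v_j,\dots,v_1$ and Lemma \ref{lem:stages}(b) give $h(W\mid G)\ge\delta_1+\dots+\delta_j$. Since $G\cup\{y_1,\dots,y_{j-1}\}$ determines $F-x$, we get
\[
h(W\mid F-x,W_{T_{j+1}})\ge\sum_{i\le j}\delta_i-(j-1)a\ge a-\Delta>0.
\]
If $F-x$ decoded $v_j$, then together with $W_{T_{j+1}}$ it would decode $v_{j-1},\dots,v_1$ in turn, and the left side would vanish. So $x\in F_{v_j}$. All symbols hold $v_\nu$, so $F$ is a frame. Lemma \ref{lem:frame} now gives $F_{v_j}=A_j$ and $v_\nu=1$.

It remains to bound $|F_1|=m_\nu$. By \eqref{eq:e}, $1/m_j\ge\delta_j\ge\lambda$. If $m_j\ge t$, then
\[
e_j-\sigma\ge\frac1t-\frac1{m_j}\ge(m_j-t)\frac\lambda t.
\]
If $m_j<t$, then $m_j-t\le-1$ and $e_j\ge0$. In both cases
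\[
m_j-t\le\frac t\lambda(e_j-\sigma)+\max\Big\{0,\frac{t\sigma}\lambda-1\Big\}.
\]
Sum over $j<\nu$, using \eqref{eq:e} and $\Delta=(\nu-1)\sigma$, to obtain
\[
\sum_{j<\nu}(m_j-t)\le\max\Big\{0,\frac{t\Delta}\lambda-(\nu-1)\Big\}.
\]
By \eqref{eq:num}, $t\Delta/\lambda<\frac{3rt}{2(t-1)}\le\frac{3r+1}2$. Since $\nu-1\ge r$, the sum is at most $(r+1)/2$. Finally, $N=\nu t-r$ gives
\[
m_\nu\ge t-r-\frac{r+1}2\ge\frac t2 .
\]
\end{IEEEproof}

\subsection{Isolating One Version}

\begin{lemma}\label{lem:key}
In the initial frame, $|F_u|\ge t$ for every $u\ne1$.
\end{lemma}

\begin{IEEEproof}
Suppose that $|F_u|\le t-1$ for some $u\ne1$. We modify $F$ by exchanges. Call the initial symbols outside $F_1\cup F_u$ \emph{old}. Call a symbol \emph{new} if it later enters a group other than $F_1$ and $F_u$. Let $T$ be the set of versions whose group still contains an old symbol, so that $1,u\notin T$. We maintain the following conditions:
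\begin{itemize}
\item[(i)] the group $F_u$ and the sizes of all groups are unchanged;
\item[(ii)] no symbol of $F_1$ and no new symbol holds $u$;
\item[(iii)] every new symbol holds all versions in $T$.
\end{itemize}
They hold initially, since the symbols of $F_1=A_\nu$ have state $\{1\}$.

If $T=\emptyset$, then $W_{-u}$ determines $F\setminus F_u$. As $F$ decodes $u$, this gives
\[
1=h(W_u\mid W_{-u})\le h(F_u)\le(t-1)a<1,
\]
a contradiction. It therefore suffices to reduce the number of old symbols whenever $T\ne\emptyset$.

\textbf{Step 1: Clearing the group of version $1$.} Call a symbol \emph{plain} if its state is $\{1\}$. By Lemma \ref{lem:exchange}, the plain symbol of any unused server can replace any prescribed symbol of $F_1$. There is always an unused server, because $n>N$. So we may assume that all of $F_1$ is plain.

Put $b=|F_1|$ and $R=F\setminus F_1$. For each $v\ne1$ fix $x_v\in F_v$, taking $x_v$ old if $v\in T$. Since $W_1$ determines the plain symbols, \eqref{eq:gap} gives
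\begin{equation}\label{eq:upper}
h(W_v\mid R-x_v,W_{-v})\le a\qquad(v\ne1).
\end{equation}

\textbf{Step 2: Finding useful symbols.} Let $m$ be the member of $T$ that comes last in the order $v_1,\dots,v_\nu$. An old symbol in the group of $v_j\in T$ has state $T_j$, which contains $m$. New symbols hold $m$ by (iii). So every symbol of $R\setminus F_u$ holds $m$.

Put $p=b+|F_u|-1$. The number of servers not used by $R$ is $n-N+b\ge p$. Choose $p$ of them, and let $Z$ be the set of their symbols in state $T+1$, that is, in state $T\cup\{1\}$. Consider
\[
E=\big(R\setminus(F_u\cup\{x_v:v\ne1,u\})\big)\cup Z .
\]
Its size is $(N-b)-|F_u|-(\nu-2)+p=c$. Its symbols come from distinct servers, and all hold $m$. By (P3), it decodes a version $w\ge m>1$.

Put $G=(R-x_w)\cup W_{-w}$. Since $E\setminus Z\subseteq G$, we have $h(Z\mid G)=h(W_w\mid G)$. Also $p<b+t\le3b$ by Lemma \ref{lem:initial}. Lemma \ref{lem:han} and \eqref{eq:upper} therefore give a set $J\subseteq Z$ of size $b$ with
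\begin{equation}\label{eq:small}
h(W_w\mid G,J)=h(W_w\mid G)-h(J\mid G)\le\Big(1-\frac bp\Big)a<\frac{2a}3<\lambda .
\end{equation}

\textbf{Step 3: Inserting them.} Process the symbols $z\in J$ one at a time. If the server of $z$ currently supplies a plain symbol of $F_1$, first replace that symbol by the plain symbol of an unused server. Then apply Lemma \ref{lem:exchange} to $z$, with the fixed $x_v$ for $v\ne1$ and with a plain symbol as $x_1$. The symbol $z$ replaces either $x_1$ or $x_v$ for some $v\in T$. Stop as soon as the second alternative occurs. Until then a plain symbol is available at each step, because $|J|=b$.

If the second alternative never occurs, we reach the frame $R\cup J$, in which $x_w$ still belongs to the group of $w$. Then \eqref{eq:small} contradicts \eqref{eq:gap}. So some $z$ replaces an old symbol. All inserted symbols have state $\{1\}$ or $T\cup\{1\}$, and $T$ can only shrink. Hence (i)--(iii) still hold, and the number of old symbols has decreased.
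\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:tight}}

Lemmas \ref{lem:initial} and \ref{lem:key} give $m_j\ge t$, and hence $\delta_j\le1/t$, for all $j<\nu$. Lemma \ref{lem:stages}(c) then yields
\[
\nu\le(c-1)\alpha+\frac{\nu-1}t+\alpha<ca+\frac{\nu-1}t=\nu .
\]
This contradiction shows that every profile has cost at least $a$, and Lemma \ref{lem:profile} gives the converse. If $c\ge3\nu(\nu-1)$, then $t-1\ge3(\nu-1)\ge3r$, which proves the last assertion. \hfill$\blacksquare$

\section{Proof of Converse for Many Versions}\label{sec:many}

We prove Theorem \ref{thm:many}. The idea is to give each server a private block of late versions. These versions use up part of its storage, but a single symbol cannot decode them.

Suppose that there is a profile of cost $\alpha<1$. Put $L=\nu-cK$ and $V=[L]$, and split the remaining versions into blocks $U_1,\dots,U_c$ of size $K$. Put
\[
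\gamma=\alpha-\frac K{c+K-1}<\frac{c-1}{c+K-1}.
\]

Fix $T\subseteq V$, a block $U$, and $c$ servers. Under $h(\cdot\mid W_V)$, the versions in $U$ and the symbols $X_{i,T\cup U'}$ with $U'\subseteq U$ form a $(c,c,K)$ profile. Indeed, (P3) is inherited because all of $U$ is later than $V$, and these symbols are independent of the other blocks. By Lemma \ref{lem:stages}(c), one of these symbols $x$ satisfies
\begin{equation}\label{eq:block}
h(x\mid W_V)\ge\frac K{c+K-1}=\alpha-\gamma .
\end{equation}

Start with $T=V$ and $C=\emptyset$, and repeat the following step while $T\ne\emptyset$. Choose $x$ as in \eqref{eq:block}, using the block $U=U_{|C|+1}$ and $c$ servers not used by $C$. If $(C+x)\cup W_{T-v}$ decodes $v$ for some $v\in T$, delete one such $v$ from $T$. Otherwise add $x$ to $C$.

We check that this process is well defined. At all times, $C\cup W_{T-v}$ does not decode $v$ for any $v\in T$. In particular, when $v$ is deleted, the quantity $\eta_v=h(W_v\mid C,W_{T-v})$ is positive. Symbols added later are determined by that set $W_{T-v}$ and by fresh blocks, which are independent of $C\cup W_V$. So they do not change $\eta_v$, and $C$ never decodes a version in $V$. A version outside $V$ is held by at most one symbol of $C$, so it is not decoded either, since $\alpha<1$. While $T\ne\emptyset$, all symbols of $C$ have a common version, and (P3) forces $|C|\le c-1$. Thus the required block and servers exist, and the process ends with $T=\emptyset$ and $|C|\le c-1$.

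The blocks are independent, so $h(x\mid C,W_V)=h(x\mid W_V)$ at each step. When $v$ is deleted, \eqref{eq:block} therefore gives
\[
\eta_v=h(x\mid C,W_{T-v})-h(x\mid C,W_T)\le\alpha-h(x\mid W_V)\le\gamma .
\]
For the final set $C$, the chain rule gives $h(W_V\mid C)\le L\gamma$. Also $h(C\mid W_V)=\sum_{x\in C}h(x\mid W_V)\ge|C|(\alpha-\gamma)$. Hence
\[
L=h(C)-h(C\mid W_V)+h(W_V\mid C)\le(c-1)\gamma+L\gamma .
\]
It follows that $L\le(c-1)\gamma/(1-\gamma)<(c-1)^2/K$, contrary to the hypothesis. Lemma \ref{lem:profile} gives $\alpha^*\ge1$, and replication attains this cost.

For the last assertion, let $K$ be an integer nearest to $K_0=(c-1)/\sqrt c$. Then $K\ge\sqrt c/4$, and
\[
cK+\frac{(c-1)^2}K=2(c-1)\sqrt c+\frac{c(K-K_0)^2}K\le2c^{3/2}.
\]
This completes the proof. \hfill$\blacksquare$

\section{Concluding Remarks}\label{sec:end}

Given enough servers, the construction of \cite{WC} is optimal once $c$ exceeds a threshold of order $\nu^2$, and this order cannot be lowered. In that range, neither nonlinear coding nor coding across versions reduces $\alpha^*$. We have not determined the cost for all parameters, and three questions remain.

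\begin{itemize}
\item Construction \ref{c2} exists for all $r<t$. We have proved it optimal for $r\le1$ and for $r<t/3$. Its optimality for the other values $r<t$ is open.
\item Theorem \ref{thm:tight} assumes $n\ge c+\nu+t$, because the exchanges draw on servers outside the frame. We do not know whether $\alpha^*$ can be smaller for fewer servers when $r\ge2$.
\item For large $c$ and $n\ge2c-1$, the least $\nu$ at which replication is optimal lies between $1.69c$ and $2c^{3/2}$. The lower estimate is Theorem \ref{thm:ach}(i) with $(s_j)=(2,3,7,43)$, the sequence familiar from harmonic bin packing \cite{LL}. It would be interesting to know whether Theorem \ref{thm:ach}(i) is asymptotically optimal when $\nu$ is proportional to $c$.
\end{itemize}

\end{document}
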